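\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sys}{\operatorname{Sys}}

\begin{document}
\title{Graphs of systoles on finite covers of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shortest closed geodesics of a closed hyperbolic surface form its systolic graph. Sanki and Gadgil characterized the systolic graphs with no disc in their complement. We study the remaining case, which includes all critical points of the systole function, up to finite covers.

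We show that a $4$-valent graph on a closed surface lifts to a systolic graph in some finite cover if and only if it lifts to a union of closed geodesics in some finite cover. We also show that every closed hyperbolic surface has a finite cover whose systoles fill.

We then prove that the local maxima of the systole function are dense up to finite covers: for every $\epsilon>0$, every closed hyperbolic surface has a finite cover that is $(1+\epsilon)$-quasiconformal to a strict local maximum.
\end{abstract}

\maketitle

\section{Introduction}

The shortest closed geodesics of a hyperbolic surface $F$ are its \emph{systoles}. Their common length is $\Sys(F)$, and their union is a fat graph, the \emph{systolic graph} of $F$. Unless stated otherwise, surfaces are closed, connected and oriented, and covers are finite, connected and unbranched.

Sanki and Gadgil~\cite{SG} asked which fat graphs are systolic graphs. They settled the case where no complementary region is a disc: there the answer is a system of linear conditions on edge lengths, with infinitely many minimal obstructions. Their construction puts a large subsurface in each complementary region, so it does not reach graphs that \emph{fill}, i.e., that cut the surface into discs. But these are the graphs that occur at the critical points of $\Sys$ on moduli space, and in particular at its local maxima.

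We study both problems up to finite covers.

\begin{question}
Which graphs lift to systolic graphs? Which hyperbolic surfaces can be approximated, after passing to a cover, by local maxima of the systole?
\end{question}

\subsection*{Realization in a cover}

Let $\Gamma$ be a non-empty finite graph embedded in a surface $S$. As in~\cite{SG}, components that are circles are allowed. We say that $(S,\Gamma)$ is \emph{geodesic} if $\Gamma$ is a union of closed geodesics for some hyperbolic metric on $S$, and \emph{systolic} if it is the systolic graph of such a metric. A cover of $(S,\Gamma)$ is a cover of $S$ together with the full preimage of $\Gamma$. A systolic pair is of course geodesic. For $4$-valent graphs, no other obstruction persists in covers.

\begin{theorem}\label{T:virtual}
Suppose that every node of $\Gamma$ has valence $4$. Then $(S,\Gamma)$ has a systolic cover if and only if it has a geodesic cover.
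\end{theorem}

\begin{corollary}\label{C:five}
If a $4$-valent graph $\Gamma$ cuts $S$ into polygons with at least five sides each, then $(S,\Gamma)$ has a systolic cover.
\end{corollary}

If the metric is fixed in advance, there is an exact criterion, valid for all valences.

\begin{theorem}\label{T:fixed}
Let $\Gamma$ be the union of finitely many closed geodesics on a hyperbolic surface $F$. The preimage of $\Gamma$ is the systolic graph of some cover of $F$ if and only if the lengths of these geodesics are rational multiples of one another. In particular, every hyperbolic surface has a cover whose systoles fill.
\end{theorem}

\subsection*{Local maxima}

Local maxima of $\Sys$ are the analogues of extreme lattices. There are only finitely many in each genus, and one might expect their geometry to be special. Our main result says that, up to covers, they approximate every hyperbolic surface.

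\begin{theorem}\label{T:dense}
For every hyperbolic surface $F$ and every $\epsilon>0$, some cover of $F$ admits a $(1+\epsilon)$-quasiconformal homeomorphism onto a strict local maximum of $\Sys$.
\end{theorem}

We deduce this from the Ehrenpreis conjecture, proved by Kahn and Markovic~\cite{KM}, and the following exact statement.

\begin{theorem}\label{T:triangle}
Let $\Delta$ be a cocompact arithmetic triangle group whose commensurator in $\mathrm{PSL}_2(\R)$ contains an element of order $4$. Then every subgroup of finite index in $\Delta$ contains a torsion-free normal subgroup $N$ of finite index in $\Delta$ such that $\HH/N$ is a strict local maximum of $\Sys$.
\end{theorem}

The groups $(2,4,5)$, $(2,3,8)$ and $(2,3,7)$ are arithmetic~\cite{Tak} and satisfy the hypothesis. (The last is the projective group of norm one units of a quaternion order, and if $x^2=-1$ in that order, then $1+x$ gives a rotation of order $4$.) Thus every cover of a Hurwitz surface is itself covered by a Hurwitz surface that is a local maximum.

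Our covers come from group-theoretic Dehn filling, which gives no control of their degree. To obtain a local maximum, the differentials of the systoles must span a cotangent space whose dimension grows with that degree, so we need a spanning argument that works in all these covers at once. We build quadruples of long systoles whose alternating sum of lengths only sees the geometry near two points. Three such quadruples arranged in a triangle isolate a single point, and the commensurator places copies of this configuration, all with exactly the same lengths, near every point of the surface.

The study of local maxima was begun by Schmutz~\cite{S93}, and Bavard~\cite{Bav} placed it in the framework of Voronoi's theory. The Morse theory of $\Sys$ is due to Schmutz Schaller~\cite{S99} and Akrout~\cite{Akr}. Among surfaces with cusps, the principal congruence covers of the modular surface are global maxima~\cite{S94}. Closed local maxima with arbitrarily large systole were constructed by Fortier Bourque and Rafi~\cite{FBR}. Surfaces filled by few systoles are constructed in~\cite{APP}, \cite{FB} and~\cite{Mat}. The closed examples in these works are assembled from specially chosen polygons, and to our knowledge no earlier construction starts from a prescribed surface. The use of quotient groups to prescribe how curves lift goes back to Wise's work on omnipotence~\cite{W00}. Theorem~\ref{T:fixed} is a short consequence of his malnormal special quotient theorem and a form of Greendlinger's lemma; the main new arguments are those for Theorems~\ref{T:virtual} and~\ref{T:triangle}.

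\section{Covers with prescribed short geodesics}\label{S:covers}

In this section, we construct covers in which all short geodesics come from prescribed subgroups, and we prove Theorem~\ref{T:fixed}.

Write $G=\mathrm{PSL}_2(\R)$ and $F=\HH/\Pi$. For a hyperbolic element $g\in G$, we denote its translation length by $|g|$, and its attracting and repelling fixed points by $g^+$ and $g^-$. Recall that two axes of elements of $\Pi$ with a common endpoint coincide.

\begin{definition}
A family $P_1,\dots,P_m$ of non-trivial, proper, finitely generated subgroups of $\Pi$ is \emph{malnormal} if, for $\gamma\in\Pi$, we have $P_i\cap\gamma P_j\gamma^{-1}\neq 1$ only when $i=j$ and $\gamma\in P_i$.
\end{definition}

The group $\Pi$ is hyperbolic and virtually compact special, and its finitely generated subgroups are quasiconvex. So the following known result applies to it.

\begin{theorem}\label{T:Wise}
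For a malnormal family $P_1,\dots,P_m$, there are normal subgroups $\dot P_j$ of finite index in $P_j$ with the following property. If each $M_j\subset\dot P_j$ is normal of finite index in $P_j$, and $K$ is the normal closure of $M_1\cup\dots\cup M_m$ in $\Pi$, then
\begin{enumerate}
\item $\Pi/K$ is residually finite;
\item $K\cap P_j=M_j$ for every $j$.
\end{enumerate}
\end{theorem}

For (1), Wise's malnormal special quotient theorem (\cite{W21}, see also~\cite{AGM}) says that $\Pi/K$ is virtually special, and such groups are residually finite~\cite{HW}. Part (2) is the Dehn filling theorem of Osin~\cite{Osin} and Groves--Manning~\cite{GM}. It requires the $M_j$ to avoid a fixed finite set of non-trivial elements, which we arrange by shrinking the $\dot P_j$.

The next lemma is in the spirit of small cancellation theory over hyperbolic groups~\cite{Del}. We need it for hyperbolic lengths, so we give a proof.

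\begin{lemma}\label{L:short}
There is $\ell_0$, depending only on $F$ and the malnormal family, with the following property. Let $M_j$ and $K$ be as in Theorem~\ref{T:Wise}, and suppose that every non-trivial element of every $M_j$ has translation length at least $\ell\geq\ell_0$. Then every $w\in K$ with $|w|<\frac32\ell$ is conjugate in $\Pi$ into some $M_j$.
\end{lemma}

\begin{proof}
Let $Z_j$ be the convex hull of the limit set of $P_j$, on which $P_j$ acts cocompactly. If two translates $\gamma Z_i$ and $\gamma'Z_j$ stay within distance $2$ along a very long segment, then by the pigeonhole principle $\gamma P_i\gamma^{-1}$ and $\gamma'P_j\gamma'^{-1}$ share a non-trivial element. So there is $D$ such that a segment of this kind longer than $D$ forces $i=j$ and $\gamma P_i=\gamma'P_j$. Put $\ell_0=12(D+1)$.

Write $w\neq1$ as a product of $n$ conjugates of elements of the $M_j$, with $n$ minimal, and suppose that $n\geq2$. We obtain a map $f\colon\Sigma\to F$ from a sphere with $n+1$ holes. The outer boundary represents $w$, and the inner boundaries represent conjugates of non-trivial elements of the $M_j$. The element of $\Pi$ associated with a lift of an inner boundary to $\widetilde\Sigma$ lies in a unique subgroup $\gamma P_j\gamma^{-1}$, which we call the \emph{label} of that lift.

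\subsection*{Claim} A lift of an essential simple arc with both ends on inner boundaries joins boundary lifts with different labels.

Suppose both labels are $P=\gamma P_j\gamma^{-1}$, and put $M=\gamma M_j\gamma^{-1}$. A regular neighbourhood of the arc and the boundary circles it meets is a pair of pants, whose fundamental group maps into $P$. If the arc joins two different holes, the third cuff represents an element of $M$. If it joins a hole to itself, one of the other two cuffs bounds a disc containing at least one inner hole and not the outer one. That cuff represents an element of $K\cap P=M$, and hence so does the remaining cuff. In both cases at least two holes can be replaced by one, contrary to the minimality of $n$. This proves the claim.

In particular, the elements at the two ends of such an arc have different axes. The same holds for an arc from an inner boundary to the outer one: otherwise a conjugate of $w$ would lie in some $P_j$, hence in $M_j$.

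Choose an ideal triangulation of $\Sigma$ in which every edge joins two different holes, and spin it around the boundary. By the above, each triangle has three distinct vertices on $\partial\HH$. So $f$ can be straightened to a pleated surface~\cite{CEG}. That is, $\Sigma$ gets a hyperbolic metric with geodesic boundary for which $f$ is $1$-Lipschitz and maps each boundary circle to a closed geodesic of the same length.

The cut locus of $\partial\Sigma$ is a graph with at most $3(n-1)$ edges. Each edge faces two arcs of $\partial\Sigma$ of equal length, and is dual to an essential simple arc. For $x\in\partial\Sigma$, let $h(x)$ be the length of the perpendicular from $x$ to the cut locus. Since
\[
\int_{\partial\Sigma}\sinh h=\operatorname{area}(\Sigma)=2\pi(n-1),
\]
the set $\{h>1\}$ has length at most $6(n-1)$. If an edge faces inner boundaries on both sides, then by the claim the set $\{h\leq1\}$ has length at most $D$ on each side. The part of the inner boundary that faces the outer boundary has length at most $|w|$. Adding up the inner boundary gives
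\[
n\ell\leq 6(n-1)+6(n-1)D+|w|.
\]
Hence $|w|\geq2\ell-6(D+1)\geq\frac32\ell$.
\end{proof}

\begin{proposition}\label{P:cover}
Under the hypotheses of Lemma~\ref{L:short}, there is a normal subgroup $N\supset K$ of finite index in $\Pi$ such that $N\cap P_j=M_j$ for every $j$, and every $w\in N$ with $|w|<\frac32\ell$ is conjugate in $\Pi$ into some $M_j$. In particular, $\Sys(\HH/N)\geq\ell$.
\end{proposition}

\begin{proof}
Only finitely many conjugacy classes of $\Pi$ have length less than $\frac32\ell$. Choose a finite quotient of $\Pi/K$ in which those outside $K$ survive, and in which the finite groups $P_j/M_j$ embed. Let $N$ be the kernel of the map from $\Pi$ to this quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fixed}]
The length of a lift of a closed geodesic is an integer multiple of its length, so the condition is necessary. Conversely, let $\gamma_1,\dots,\gamma_m\in\Pi$ be primitive elements representing the distinct geodesics of $\Gamma$. The groups $P_j=\langle\gamma_j\rangle$ form a malnormal family. As the $|\gamma_j|$ are commensurable, there are $\ell\geq\ell_0$ and integers $k_j$ with $k_j|\gamma_j|=\ell$ and $\gamma_j^{k_j}\in\dot P_j$. Apply Proposition~\ref{P:cover} with $M_j=\langle\gamma_j^{k_j}\rangle$. The shortest non-trivial elements of $N$ are exactly the $\Pi$-conjugates of the $\gamma_j^{\pm k_j}$. So the systolic graph of $\HH/N$ is the preimage of $\Gamma$.

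For the last assertion, take $\Gamma$ to be a single filling closed geodesic.
\end{proof}

\section{Independent lengths}

In this section, we prove Theorem~\ref{T:virtual}. We would like to perturb the metric so that all the lengths become rational. On a given surface the length functions may satisfy relations that prevent this. We show that in a suitable cover they satisfy none.

We begin with a cross-ratio identity of the kind used by Otal~\cite{Otal}. Let $N$ have finite index in $\Pi$, let $\alpha$ be a primitive closed geodesic of $\HH/N$, and let $\mathcal A$ be the set of its lifts to $\HH$. For $g\in N$, let $i(\alpha,g)$ be the geometric intersection number of $\alpha$ with the closed geodesic of $g$.

\begin{lemma}\label{L:identity}
Let $u,v\in N$ be non-commuting elements such that the axes of $u$, $v$ and $uv$ are not in $\mathcal A$. Put $\xi=(vu)^+$ and $\eta=(uv)^+$. Then
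\[
i(\alpha,uv)-i(\alpha,u)-i(\alpha,v)=2\sum_{L\in\mathcal A}\bigl(\chi_L(\eta)-\chi_L(\xi)\bigr)\bigl(\chi_L(u^-)-\chi_L(v^-)\bigr),
\]
where $\chi_L$ is the indicator function of one side of $L$.
\end{lemma}

\begin{proof}
Fix a point $o$ on no line of $\mathcal A$, and let $\chi_L$ indicate the side not containing $o$. For distinct $x,y\in\partial\HH$ that are not endpoints of lines of $\mathcal A$, define the finite sums
\[
(x|y)=\sum_{L}\chi_L(x)\chi_L(y),\qquad \sigma(g,x)=\sum_L\chi_L(g^{-1}o)\bigl(1-2\chi_L(x)\bigr).
\]
Checking one line at a time gives, for $g,h\in N$,
\[
\sigma(gh,x)=\sigma(g,hx)+\sigma(h,x),\qquad 2(gx|gy)=2(x|y)+\sigma(g,x)+\sigma(g,y).
\]
The first identity, applied to high powers of $g$, shows that $\sigma(g,g^\pm)=\pm i(\alpha,g)$ when the axis of $g$ is not in $\mathcal A$. The second, with $y=g^-$, then gives
\[
\sigma(g,x)=i(\alpha,g)+2(gx|g^-)-2(x|g^-).
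\]
Since $v\eta=\xi$ and $u\xi=\eta$, we have $i(\alpha,uv)=\sigma(uv,\eta)=\sigma(u,\xi)+\sigma(v,\eta)$. Substituting proves the lemma.
\end{proof}

\begin{lemma}\label{L:dual}
Given finitely many closed geodesics on $F$, there is a cover $F_1$ with the following property. If $\alpha_1,\dots,\alpha_n$ are all the primitive closed geodesics of $F_1$ lying over the given ones, then there are disjoint simple closed geodesics $\beta_1,\dots,\beta_n$ on $F_1$ such that the matrix $\bigl(i(\alpha_a,\beta_b)\bigr)$ is invertible.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_m\in\Pi$ be primitive elements representing the given geodesics, let $A_j$ be the axis of $\gamma_j$, and let $\mathcal L$ be the set of all translates of these axes.

\subsection*{Step 1} We find three curves that detect $A_j$. Choose disjoint intervals $I_j^\pm$ around $\gamma_j^\pm$ so small that $A_j$ is the only line of $\mathcal L$ joining them. Axes of elements of $\Pi$ are dense in the space of geodesics, and each conjugacy class gives a discrete set of axes. So we can choose primitive $u_j,v_j\in\Pi$ with $u_j^\pm,v_j^\pm\in I_j^\pm$ such that $u_j^+,v_j^-$ lie on one side of $A_j$ and $u_j^-,v_j^+$ on the other, and such that the cyclic groups generated by all the $\gamma_j,u_j,v_j$ form a malnormal family. Let $d\geq1$ be such that the $d$-th powers of these generators lie in the subgroups given by Theorem~\ref{T:Wise}.

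Let $U_j$ and $V_j$ be high positive powers of $u_j^d$ and $v_j^d$. Then $(U_jV_j)^+$ is close to $u_j^+$, $(U_jV_j)^-$ is close to $v_j^-$, and $(V_jU_j)^+$ is close to $v_j^+$. Hence the axes of $U_j$, $V_j$ and $U_jV_j$ are not in $\mathcal L$. Moreover $A_j$ is the only line of $\mathcal L$ that separates both $(U_jV_j)^+$ from $(V_jU_j)^+$ and $u_j^-$ from $v_j^-$.

The axes of $u_j$ and $v_j$ cross, so there is $\delta>0$ such that
\[
|U_jV_j|\leq|U_j|+|V_j|-3\delta
\]
for all sufficiently high powers. By simultaneous Diophantine approximation, we can choose the powers so that all the $|U_j|$ and $|V_j|$ lie in one interval $[\ell,\ell+\delta]$, with $\ell$ as large as we like. Then $U_j$, $V_j$ and $U_jV_j$ all have length less than $2\ell$. We now fix these elements.

\subsection*{Step 2} Let $k$ be a large multiple of $d$. Apply Proposition~\ref{P:cover} to the subgroups $\langle U_j\rangle$, $\langle V_j\rangle$ and $\langle\gamma_j^k\rangle$, and put $F_1=\HH/N$. Then $\Sys(F_1)\geq\ell$, and $\gamma_j$ has order $k$ in the deck group $\Pi/N$. A closed geodesic that is not simple and primitive splits into two non-contractible loops. So $U_j$, $V_j$ and $U_jV_j$ represent simple closed geodesics of $F_1$.

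For $t\in\Pi/N$, let $T(j,t)$ be the $t$-translate of this triple of geodesics, and associate it with the $t$-translate $\alpha$ of the image of $A_j$. By Lemma~\ref{L:identity} and Step~1, every $\alpha_a$ satisfies
\begin{equation}\label{E:delta}
i(\alpha_a,tU_j)+i(\alpha_a,tV_j)-i(\alpha_a,t(U_jV_j))=\begin{cases}2&\text{if }\alpha_a=\alpha,\\0&\text{otherwise.}\end{cases}
\end{equation}
Exactly $k$ triples are associated with each $\alpha_a$.

\subsection*{Step 3} The triples $T(j,1)$ lie in the image of a compact set $\Omega\subset\HH$ that does not depend on $k$. If $T(j,t)$ meets $T(j',t')$, then $t^{-1}t'$ is the image of some $\gamma\in\Pi$ with $\gamma\Omega\cap\Omega\neq\emptyset$. So each triple meets at most $D_1$ others, with $D_1\geq 1$ independent of $k$.

By a theorem of Haxell~\cite{Hax}, if the vertices of a graph of maximal degree at most $D_1$ are partitioned into classes of size at least $2D_1$, then there is an independent set meeting every class. Taking $k\geq2D_1$, we obtain one triple for each $\alpha_a$, with distinct triples disjoint. By~\eqref{E:delta}, the matrix whose columns are the corresponding signed sums of intersection vectors is twice the identity. Expanding its determinant by multilinearity, we find one curve in each triple such that the intersection matrix is invertible.
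\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:virtual}]
One direction is clear. For the other, we may assume that $\Gamma$ is a union of closed geodesics on a hyperbolic surface $F$. Take $F_1$, $\alpha_a$ and $\beta_b$ from Lemma~\ref{L:dual}, and consider the real analytic map
\[
\lambda=(\ell_{\alpha_1},\dots,\ell_{\alpha_n})\colon\mathcal T(F_1)\to\R^n
\]
given by the length functions on Teichm\"uller space.

Let $F_1(t)$ be obtained by twisting a distance $t_b\geq0$ along each $\beta_b$. Then
\[
\ell_{\alpha_a}(F_1(t))=\sum_b t_b\,i(\alpha_a,\beta_b)+O(1),
\]
uniformly in $t$. Indeed, a lift of $\alpha_a$ crosses a sequence of disjoint lifts of the $\beta_b$ and passes within bounded distance of the common perpendicular of any two consecutive ones. These perpendiculars have lengths independent of $t$, and their feet on a lift of $\beta_b$ are $t_b+O(1)$ apart.

So $t\mapsto\lambda(F_1(t))$ is at bounded distance from an invertible linear map on the positive orthant. By Brouwer's theorem its image contains an open set, and by Sard's theorem $\lambda$ is a submersion at some point. By analyticity it is a submersion on a dense open set. Hence there are metrics arbitrarily close to that of $F_1$ in which all the $\alpha_a$ have rational length.

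The $\alpha_a$ meet only in transverse double points, so the isotopy class of their union is unchanged by a small change of the metric. Theorem~\ref{T:fixed}, applied to the perturbed metric, gives a systolic cover.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:five}]
Cut the regular right-angled hyperbolic pentagon into five congruent quadrilaterals by the perpendiculars from its centre to its sides, and build each $p$-gon of $S$ from $p$ such quadrilaterals. All cone angles are at least $2\pi$, so $S$ has genus at least $2$ and its universal cover is CAT$(-1)$. The preimage of $\Gamma$ is a union of geodesic lines meeting at right angles. Two of them cross exactly when their endpoints are linked, and no three cross pairwise.

Now choose a hyperbolic metric on $S$ and replace each line by the hyperbolic geodesic with the same endpoints. The same pairs cross. The lines that cross a given one are pairwise disjoint, so their order along it is determined by their endpoints. We obtain an isomorphic fat graph on $S$, which also fills because the Euler characteristic is the same. Thus $(S,\Gamma)$ is geodesic, and Theorem~\ref{T:virtual} applies.
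\end{proof}

\section{Broken geodesics}

In this section, we prove two lemmas that let us differentiate the lengths of long closed geodesics. From now on, $C$ denotes absolute constants.

A \emph{test function} is a bounded Lipschitz function $f$ on the unit tangent bundle of $\HH$ with $f(-x)=f(x)$. Let $\|f\|$ be the sum of its supremum norm and its Lipschitz constant. We integrate $f$ along geodesic segments with respect to arc length. If $f$ is invariant under a hyperbolic element $w$, then $\int_wf$ denotes the integral over one period of the axis of $w$. For two geodesic rays $R,R'$ with the same origin, put
\[
\kappa_f^{t,t'}(R,R')=\int_{[R(t),R'(t')]}f-\int_{R[0,t]}f-\int_{R'[0,t']}f.
\]

\begin{lemma}\label{L:broken}
There is an absolute constant $T_0$ such that the following hold.
\begin{enumerate}
\item If the angle between $R$ and $R'$ is at least $\pi/2$, then $\kappa_f^{t,t'}(R,R')$ has a limit $\kappa_f(R,R')$ as $t,t'\to\infty$, and differs from it by at most $Ce^{-\min(t,t')}\|f\|$.
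\item Suppose a broken geodesic is translated along itself by $w\in G$, and has $n$ sides in a period, all of length at least $T\geq T_0$, with all angles at least $\pi/2$. Then $w$ is hyperbolic. If $f$ is $w$-invariant, then
\[
\Bigl|\int_wf-\sum_{\text{sides}}\int f-\sum_{\text{corners}}\kappa_f\Bigr|\leq Cne^{-T/2}\|f\|,
\]
where the sums are over one period, and each corner is given the two rays that extend its sides.
\end{enumerate}
\end{lemma}

\begin{proof}
If the endpoints of two geodesic segments are pairwise within distance $\delta$, then the integrals of $f$ along them differ by at most $C\delta\|f\|$. This is because the segments approach each other exponentially fast away from their ends.

For $t_1\geq t$ and $t_1'\geq t'$, the segment $[R(t_1),R'(t_1')]$ passes within $Ce^{-t}$ of $R(t)$ and within $Ce^{-t'}$ of $R'(t')$. Cutting it there and comparing the three pieces gives (1).

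In (2), for $T_0$ large the broken geodesic stays within a bounded distance of a geodesic, which is the axis of $w$. So the midpoint of each side is within $Ce^{-T/2}$ of the axis. Cut the axis near these midpoints, compare each piece with the segment joining two consecutive midpoints, and apply (1).
\end{proof}

For $f=1$, the corner term is $-\log2$ at a right angle and $0$ at a straight angle.

Let $\phi$ be a holomorphic quadratic differential on $\HH$ whose pointwise hyperbolic norm has finite supremum $\|\phi\|$. Then $f_\phi(x)=\operatorname{Re}\phi(x,x)$ is a test function, and $\|f_\phi\|\leq C\|\phi\|$ by the Cauchy estimates. The tangent space to Teichm\"uller space at $\HH/N$ is identified, via harmonic Beltrami differentials, with the space of $N$-invariant $\phi$. By Gardiner's formula~\cite{Gar}, the derivative of the length of $w\in N$ in the direction $\phi$ is a fixed non-zero multiple of $\int_wf_\phi$.

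We use the disc model, with centre $o$. Let $\rho$ be the rotation by $\pi/2$ about $o$, let $R_0$ be the ray from $o$ to $1$, and put $R_j=\rho^jR_0$ for $j\in\Z/4$. Define
\[
B(\phi)=\sum_{j\in\Z/4}(-1)^j\kappa_{f_\phi}(R_j,R_{j+1}).
\]

\begin{lemma}\label{L:B}
There are $b>0$ and an open neighbourhood $\mathcal U$ of $1$ in $G$ such that every bounded $\phi$ satisfies
\begin{enumerate}
\item $\sup_{g\in G}|B(g^*\phi)|\geq3b\|\phi\|$;
\item $|B(g^*\phi)-B(\phi)|\leq b\|\phi\|$ for all $g\in\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrals along the rays cancel in the alternating sum. So $B(\phi)$ is within $Ce^{-t}\|\phi\|$ of
\[
B_t(\phi)=\sum_j(-1)^j\int_{[R_j(t),R_{j+1}(t)]}f_\phi .
\]
For fixed $t$, we have $B_t(g^*\phi)\to B_t(\phi)$ as $g\to1$, uniformly for $\|\phi\|\leq1$. This gives (2) for any $b>0$.

Let $\phi_0=i\,dz^2$. On a unit vector with Euclidean direction $\theta$, the function $f_{\phi_0}$ is a positive multiple of $-\sin2\theta$. So it is positive along the geodesic from $1$ to $i$. Since $\rho^*\phi_0=-\phi_0$, the four terms add up and $B(\phi_0)>0$.

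Write $\phi=\sum_{n\geq0}a_nz^n\,dz^2$, and let $r_\theta$ be the rotation by $\theta$ about $o$. For a suitable $\theta_0$,
\[
\int_0^{2\pi}\cos(2\theta+\theta_0)\,r_\theta^*\phi\;d\theta=\pi e^{-i\theta_0}a_0\,dz^2=\pi|a_0|\phi_0.
\]
The real linear functional $B$ commutes with this integral, as each $B_t$ does. Therefore
\[
|a_0|\,B(\phi_0)\leq2\sup_\theta|B(r_\theta^*\phi)|.
\]
The norm of $\phi$ at $o$ is $|a_0|/4$. Applying this to all the $g^*\phi$ gives (1).
\end{proof}

\section{A configuration of systoles}\label{S:block}

In this section, we construct the subgroups to which Proposition~\ref{P:cover} will be applied.

Let $T\geq\max(T_0,10)$ be so large that the error in Lemma~\ref{L:broken}(2), for $f=1$, is less than $n/30$. Let $u\in G$ be hyperbolic with $|u|\geq T$, and suppose that its axis is at distance $s\geq T$ from $o$. Let $p$ be the point of the axis nearest to $o$, and let $h$ be the rotation about $o$ for which $hR_0$ passes through $p$. For $j\in\Z/4$, put
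\[
u_j=\rho^ju\rho^{-j},\qquad p_j=\rho^jp,\qquad P=\langle u_0,u_1,u_2,u_3\rangle.
\]

To a power $u_j^n$ with $n\neq0$ we associate the broken geodesic with vertices $o$, $p_j$, $u_j^np_j$, $u_j^no$. It has two right angles. Consider a word
\[
w=u_{j_1}^{n_1}\cdots u_{j_q}^{n_q},
\]
with $q\geq2$, non-zero exponents, and cyclically consecutive indices distinct. Joining translates of these paths gives a $w$-invariant broken geodesic with $3q$ sides in a period. At the orbit points of $o$, the angle is $\pi/2$ when the two indices differ by $\pm1$, and $\pi$ otherwise. Let $q'\leq q$ be the number of right angles of this kind in a period. By Lemma~\ref{L:broken}, $w$ is hyperbolic and
\begin{equation}\label{E:length}
\Bigl|\,|w|-|u|\sum_a|n_a|-2qs+(2q+q')\log2\,\Bigr|<\frac q{10}.
\end{equation}
In particular, $P$ is free on the $u_j$.

Let $k$ be an integer with $k|u|>4s$. Put
\[
w_j=u_j^ku_{j+1}^{-k},
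\]
and let $K_k$ be the normal closure in $P$ of $w_0,\dots,w_3$ and $u_0^{3k}$. It is normalized by $\rho$. The quotient $P/K_k$ is the product of four cyclic groups of order $3k$, amalgamated over their subgroup of order $3$. So it is virtually free, and hence residually finite. The four elements $u_j^k$ have the same image in it, of order $3$. The $w_j$ are conjugate under $\rho$, so they have exactly the same length.

\begin{lemma}\label{L:minimal}
Every non-trivial element of $K_k$ has length at least $|w_0|$.
\end{lemma}

\begin{proof}
By~\eqref{E:length},
\[
|w_0|<2k|u|+4s-6\log2+\tfrac15<2k|u|+4s<3k|u|.
\]
Let $w\in K_k$ be non-trivial and cyclically reduced. If $w$ is a power of some $u_j$, then $|w|\geq3k|u|$.

Otherwise $w$ has $q\geq2$ syllables. Its image in the free product of four copies of $\Z/k$ is trivial, so at least two of its exponents are multiples of $k$. If $q\geq3$, then~\eqref{E:length} gives
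\[
|w|\geq2k|u|+3\bigl(2s-3\log2-\tfrac1{10}\bigr)>2k|u|+4s.
\]
If $q=2$, then $w=u_j^{ak}u_{j'}^{a'k}$ with $a+a'\equiv0\pmod3$. When $|a|+|a'|\geq3$, we have $|w|\geq3k|u|$. In the remaining case $a=-a'=\pm1$. If $j'=j\pm1$, then $w$ is conjugate to one of $w_0^{\pm1},\dots,w_3^{\pm1}$. If $j'=j+2$, then $q'=0$, and
\[
|w|>2k|u|+4s-4\log2-\tfrac15>|w_0|.\qedhere
\]
\end{proof}

The next lemma is the key point: the lengths of these long curves control a quantity concentrated near $o$.

\begin{lemma}\label{L:local}
Let $\phi$ be a bounded holomorphic quadratic differential that is invariant under $K_k$. Suppose that $\int_wf_\phi=0$ for every conjugate $w$ in $P$ of every $w_j$. Then
\[
|B(h^*\phi)|\leq Ce^{-T/2}\|\phi\|.
\]
\end{lemma}

\begin{proof}
Put $y=u_0^k$. Since $u_j^k\in K_ky$, we have $(u_j^k)^*\phi=y^*\phi$ for every $j$. Let $\tau_j$ be the path associated with $u_j^k$, and let $E_j$ be the sum of the integrals of $f_\phi$ along its three sides and the terms $\kappa_{f_\phi}$ at its two corners.

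A period of the broken geodesic of $w_j$ consists of $\tau_j$, followed by $w_j\tau_{j+1}$ traversed backwards. As $f_\phi$ is invariant under $w_j$ and under reversal, these contribute $E_j+E_{j+1}$. There are two more corners, at $u_j^ko$ and at $w_jo$. They are the images under $u_j^k$ and $w_j$ of the corner at $o$ between $hR_j$ and $hR_{j+1}$. So Lemma~\ref{L:broken} gives
\[
0=E_j+E_{j+1}+\kappa_{f_\phi}(hR_j,hR_{j+1})+\kappa_{f_{y^*\phi}}(hR_j,hR_{j+1})+O\bigl(e^{-T/2}\|\phi\|\bigr).
\]
In the alternating sum over $j$, the $E_j$ cancel. Writing $B_n=B\bigl(h^*(y^n)^*\phi\bigr)$, we obtain
\[
|B_0+B_1|\leq Ce^{-T/2}\|\phi\|.
\]
The differentials $(y^n)^*\phi$ satisfy the same hypotheses as $\phi$, so the same bound holds for $B_1+B_2$ and $B_2+B_3$. Finally $y^3\in K_k$, so $B_3=B_0$, and
\[
2B_0=(B_0+B_1)-(B_1+B_2)+(B_2+B_3).\qedhere
\]
\end{proof}

It remains to place many copies of $P$ in a surface group.

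\begin{lemma}\label{L:malnormal}
Let $\Pi\subset G$ be a surface group whose commensurator contains $\rho$. Let $\mathcal C_0$ be a finite set of elements of the commensurator that lie in distinct double cosets $\Pi c\langle\rho\rangle$. Let $I\subset\partial\HH$ be an open interval whose four images under $\langle\rho\rangle$ are disjoint. Then there are hyperbolic elements $u$, with both fixed points in $I$ and with $|u|$ arbitrarily large, such that the groups $cPc^{-1}$, $c\in\mathcal C_0$, lie in $\Pi$ and form a malnormal family.
\end{lemma}

\begin{proof}
Put $\mathcal E=\mathcal C_0\langle\rho\rangle$. As $\Pi$ is torsion-free, the cosets $\Pi e$, $e\in\mathcal E$, are distinct. The group $\Pi_1=\bigcap_{e\in\mathcal E}e^{-1}\Pi e$ is a cocompact lattice. Choose $a_1,a_2,a_3\in\Pi_1$ whose oriented axes $A_1,A_2,A_3$ have all their endpoints in $I$ and cross pairwise, at three different angles in $(0,\pi)$. For large $n$, put
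\[
u=a_1^na_2^na_3^n.
\]
Its fixed points tend to $a_1^+$ and $a_3^-$, and $|u|\to\infty$. The group $cPc^{-1}$ is generated by the four elements $eue^{-1}\in\Pi$ with $e\in c\langle\rho\rangle$.

Let $\mathcal M$ be the set of all lines $\gamma eA_m$, with $\gamma\in\Pi$, $e\in\mathcal E$ and $m=1,2,3$. These are the lifts of finitely many closed geodesics of $\HH/\Pi$, independent of $n$. So two distinct lines of $\mathcal M$ stay within a given distance of each other only along a bounded length.

A cyclically reduced word in the generators of $cPc^{-1}$ is a product of $n$-th powers of the elements $(ea_me^{-1})^{\pm1}$, in which consecutive factors have different axes. Hence, for large $n$, the axis of any non-trivial $x\in cPc^{-1}$ follows a bi-infinite \emph{chain} of oriented lines of $\mathcal M$. It stays within a bounded distance of each of them for a length comparable to $n$, and passes from one to the next in a bounded length; the bounds are independent of $n$ and $x$. No other line of $\mathcal M$ can follow the axis for a length comparable to $n$. So the chain depends only on the oriented axis of $x$.

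Two consecutive lines of a chain are disjoint if they come from different $e$, since the intervals $c\rho^jI$ are disjoint. Otherwise they form a $G$-translate of one of the ordered pairs $(A_1,A_2)$, $(A_2,A_3)$, $(A_3,A_1)$, or of one of these pairs traversed backwards. These six types have distinct signed angles. The pairs of the first type in the chain of $x$ have the form
\[
gea_1^n(A_1,A_2),\qquad g\in cPc^{-1},\quad e\in c\langle\rho\rangle,
\]
and there is such a pair in the chain of $x$ or of $x^{-1}$.

Suppose that $x$ also lies in $\gamma c'Pc'^{-1}\gamma^{-1}$, with $\gamma\in\Pi$ and $c'\in\mathcal C_0$. Then the same pair has the form $\gamma g'e'a_1^n(A_1,A_2)$, with $g'\in c'Pc'^{-1}$ and $e'\in c'\langle\rho\rangle$. An ordered pair of crossing oriented lines has trivial stabilizer in $G$, so $ge=\gamma g'e'$. Thus $\Pi e=\Pi e'$, which gives $e=e'$, $c=c'$ and $\gamma=gg'^{-1}\in cPc^{-1}$.
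\end{proof}

\section{Local maxima}

In this section, we prove Theorems~\ref{T:triangle} and~\ref{T:dense}.

\begin{proof}[Proof of Theorem~\ref{T:triangle}]
After conjugating $\Delta$, we may assume that its commensurator contains $\rho$. Let $\Pi$ be a torsion-free normal subgroup of finite index in $\Delta$ that lies in the given subgroup.

\subsection*{Choice of the subgroups}
Take $b$ and $\mathcal U$ from Lemma~\ref{L:B}. Fix $T$ as in Section~\ref{S:block}, and so large that the bound in Lemma~\ref{L:local} is at most $\frac b2\|\phi\|$.

Since $\Delta$ is arithmetic, its commensurator is dense in $G$. Since $\Delta$ is cocompact, there are $c_1,\dots,c_m$ in the commensurator such that the set
\[
\mathcal C=\Delta\{c_1,\dots,c_m\}\langle\rho\rangle
\]
satisfies $\mathcal C\,\mathcal U=G$. Let $\mathcal C_0$ be a set of representatives of the finitely many double cosets $\Pi c\langle\rho\rangle$ in $\mathcal C$.

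Choose an interval $I$ around $1\in\partial\HH$ so small that, for any geodesic with both ends in $I$, the distance $s$ to $o$ is at least $T$ and the rotation $h$ of Section~\ref{S:block} lies in $\mathcal U$. Lemma~\ref{L:malnormal} provides $u$ with $|u|\geq T$ such that the groups $cPc^{-1}$, $c\in\mathcal C_0$, form a malnormal family in $\Pi$.

\subsection*{Construction of the cover}
Theorem~\ref{T:Wise} gives a subgroup of finite index in each $cPc^{-1}$. Conjugating these back to $P$ and intersecting, we get a normal subgroup $\dot P$ of finite index in $P$. Choose a multiple $k$ of $|P/\dot P|$ so large that $k|u|>4s$ and $\ell=|w_0|$ is at least the constant $\ell_0$ of Lemma~\ref{L:short}. Then $K_k\subset\dot P$.

The group $P$ has finitely many non-trivial conjugacy classes of length less than $\ell$, and by Lemma~\ref{L:minimal} none lies in $K_k$. As $P/K_k$ is residually finite, there is a normal subgroup $M$ of finite index in $P$, with $K_k\subset M\subset\dot P$, that contains none of them. Intersecting $M$ with its conjugates under $\rho$, we may assume that $\rho$ normalizes it.

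Apply Proposition~\ref{P:cover} to the subgroups $cMc^{-1}$, $c\in\mathcal C_0$. Their normal closure in $\Pi$ is generated by the $cMc^{-1}$ with $c\in\mathcal C$, so it is normal in $\Delta$. Let $N$ be the intersection of the $\Delta$-conjugates of the subgroup given by the proposition, and put $Y=\HH/N$. Then $N$ is normal of finite index in $\Delta$, it contains $cMc^{-1}$ for every $c\in\mathcal C$, and $\Sys(Y)\geq\ell$. Hence $\Sys(Y)=\ell$, and $cwc^{-1}$ represents a systole of $Y$ whenever $c\in\mathcal C$ and $w$ is a conjugate in $P$ of some $w_j$.

\subsection*{The differentials span}
Let $\phi$ be a tangent vector at $Y$ along which the length of every systole has derivative zero. For each $c\in\mathcal C$, the differential $c^*\phi$ satisfies the hypotheses of Lemma~\ref{L:local}, and so
\[
|B(h^*c^*\phi)|\leq\tfrac b2\|\phi\|.
\]
Any $g\in G$ can be written as $ch'$ with $c\in\mathcal C$ and $h'\in\mathcal U$. Using Lemma~\ref{L:B}(2) for $h'$ and then for $h$, we get
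\[
|B(g^*\phi)|\leq|B(c^*\phi)|+b\|\phi\|\leq|B(h^*c^*\phi)|+2b\|\phi\|\leq\tfrac52b\|\phi\|.
\]
By Lemma~\ref{L:B}(1), this forces $\phi=0$.

\subsection*{Maximality}
The sum of the differentials of the lengths of all systoles of $Y$ is a cotangent vector invariant under $\Delta/N$. It vanishes, because a triangle group leaves no non-zero holomorphic quadratic differential invariant. So along any non-zero tangent vector the derivatives of these lengths add up to zero and are not all zero, and one of them is negative. By compactness of the unit sphere, every point of Teichm\"uller space close to $Y$, other than $Y$, has a closed geodesic shorter than $\ell$. (This is the usual criterion of~\cite{S93} and~\cite{Bav}.) Thus $Y$ is a strict local maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
Let $\Delta$ be the $(2,4,5)$ triangle group, and let $F_0$ be the quotient of $\HH$ by a torsion-free subgroup of finite index in $\Delta$. By the theorem of Kahn and Markovic~\cite{KM}, there are covers $F'$ of $F$ and $F_0'$ of $F_0$ and a $(1+\epsilon)$-quasiconformal homeomorphism $F'\to F_0'$. By Theorem~\ref{T:triangle}, $F_0'$ has a cover $Y$ that is a strict local maximum. The homeomorphism lifts to a $(1+\epsilon)$-quasiconformal homeomorphism from the corresponding cover of $F'$ onto $Y$.
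\end{proof}

We remark that our proofs give no bound on the degrees of the covers, since they rely on residual finiteness. They also do not decide whether a given filling graph is systolic without passing to a cover. It would be interesting to know whether the surfaces of genus $g$ that are covered exactly by a local maximum are dense in moduli space.

\end{document}
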